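\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\les}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[3D Gross-Pitaevskii equation]{A short proof of scattering for the
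3D Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Hani and Nakanishi that
solutions of the 3D Gross-Pitaevskii equation with small energy and one
angular derivative scatter. The nonlinear part rests on two exact
equations, and the linear part on one-dimensional dispersion across thin
shells. The angular derivative only has to be bounded, rather than small.
We also show that for non-radial data the hypothesis as originally
printed needs a correction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}
This paper concerns the large time behaviour of the Gross-Pitaevskii
equation
\begin{equation}\label{GP}
i\psi_t+\De\psi=(|\psi|^2-1)\psi,\qquad \psi:\R^{1+3}\to\C,
\end{equation}
near the constant solution $\psi=1$. Write $\psi=1+u$, $u=u_1+iu_2$ with
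$u_1,u_2$ real, and
\[
q(u)=|\psi|^2-1=2u_1+|u|^2,\qquad
E(u)=\norm{\na u}_2^2+\tfrac12\norm{q(u)}_2^2 .
\]
The energy space $\E=\{f\in\dot H^1:q(f)\in L^2\}$ carries the metric
induced by the map $f\mapsto(\na f,q(f))\in L^2$. G\'erard \cite{Ge}
proved that every $u_0\in\E$ is the initial value of exactly one solution
$u\in C(\R;\E)$, and that $E(u)$ is conserved. Below, $u$ always means
this solution.

For the linearized equation, $u_1+iUu_2$ evolves by $e^{-itH}$, where
\[
U=\sqrt{-\De(2-\De)^{-1}},\qquad H=\sqrt{-\De(2-\De)}.
\]
Gustafson, Nakanishi and Tsai \cite{GNT1,GNT2,GNT3} developed the
scattering theory for \eqref{GP} by means of quadratic normal forms. In
three dimensions they treated small data in a weighted space. Guo, Hani
and Nakanishi \cite{GHN} replaced the weight by one angular derivative
$D_\sigma$. Their result is expressed in terms of
\begin{gather*}
T(u)=u_1+(2-\De)^{-1}u_2^2+iUu_2,\\
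\E^1=\{f\in\E:D_\sigma f\in\E\},\qquad
H^{1,1}=\{f\in H^1:D_\sigma f\in H^1\}.
\end{gather*}
Their proof combines asymptotics of Bessel functions, uniform in the
order, with a normal form that has a cubic null structure and terms up to
degree five. We prove their theorem without these tools, in the following
form.

\begin{thm}\label{thm:main}
For every $K>0$ there is $\delta>0$ with the following property. If
$u_0\in\E$, $D_\sigma u_0\in\dot H^1$ and
\begin{equation}\label{hyp}
E(u_0)\le\delta,\qquad
\norm{\na D_\sigma u_0}_2+\norm{D_\sigma q(u_0)}_2\le K,
\end{equation}
then there are $\phi_\pm\in H^{1,1}$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\big(\norm{T(u)-e^{-itH}\phi_\pm}_{H^1}
+\norm{D_\sigma(T(u)-e^{-itH}\phi_\pm)}_{H^1}\big)=0.
\end{equation}
Moreover, $u\in C(\R;\E^1)$ for every $u_0\in\E^1$, of any size.
\end{thm}

For radial data the second condition in \eqref{hyp} is empty. This gives
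\cite[Theorem 1.2]{GHN}:

\begin{cor}
Every radial $u_0\in\E$ of sufficiently small energy satisfies
\eqref{scat}.
\end{cor}

In \cite[Theorem 1.1]{GHN} the hypothesis is printed as
\begin{equation}\label{printed}
E(u_0)+E(D_\sigma u_0)\le\delta .
\end{equation}
This contains $q(D_\sigma u_0)$ where \eqref{hyp} has $D_\sigma q(u_0)$.
The iteration in \cite{GHN}, which is written out there for radial data,
starts instead from the smallness of
\[
m(u)=T(u)+2(2-\De)^{-1}u_1^2
\]
at $t=0$. With one angular derivative, this means smallness in $H^{1,1}$.
The next proposition compares the three conditions. It is not used in the
proof of the theorem.

\begin{prop}\label{prop:hyp}
Consider data $u_0\in\E$ with $D_\sigma u_0\in\dot H^1$.
\begin{enumerate}
\item If $E(u_0)$ and $\norm{D_\sigma m(u_0)}_{H^1}$ are small enough,
then \eqref{hyp} holds with $K=1$.
\item If \eqref{scat} holds with $\phi_\pm\in H^{1,1}$, then
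$D_\sigma q(u_0)\in L^2$.
\item For every $\delta>0$, some $u_0\in\E^1$ satisfies \eqref{printed}
and $D_\sigma q(u_0)\notin L^2$.
\end{enumerate}
\end{prop}

By (1), Theorem \ref{thm:main} covers all the data reached by the
argument of \cite{GHN}. By (2) and (3), condition \eqref{printed}, read
literally, does not imply \eqref{scat}, so an assumption on
$D_\sigma q(u_0)$ cannot be avoided. Theorem \ref{thm:main} shows that the
printed statement holds for data with $\norm{D_\sigma q(u_0)}_2\le K$,
for any $K$, with $\delta$ depending on $K$. We do not decide whether this
dependence is necessary.

The proof has two ingredients.

(1) The function $u$ decays too slowly at low frequency, so we estimate
only $q=q(u)$ and $w=\na u$, the two quantities in the energy. We encode
them in
\begin{equation}\label{vz}
v=q+iH^{-1}q_t,\qquad z=w+\Ga(\psi^2\bar w),\qquad \Ga=1-\De-H.
\end{equation}
These variables respect the symmetry $\psi\mapsto e^{i\theta}\psi$, and
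every nonlinear term in their equations has at least two factors $q$ or
$w$. H\"older's inequality is then enough to estimate these terms. The
equation for $v$ comes from the classical local conservation laws; its
analogue for travelling waves was used by Gravejat \cite{Gr}, and the
link with the Boussinesq equation is noted in \cite{GNT3}. The variable
$z$ is Bogoliubov's transform \cite{Bo} of $w$, with the constant
background replaced by $\psi$.

(2) As in \cite{GHN}, quadratic terms are handled by a Strichartz
estimate with exponent $3$ in time and radius. We need only a small power
gain over the wave equation, and obtain it from geometry. In a ball of
radius $R^{1/2}$, a shell of radius $R$ and thickness $1$ lies in a flat
slab of thickness $O(1)$. The one-dimensional dispersive estimate
therefore applies for times up to $R^{1/2}$. Adding up estimates on short
time intervals is a familiar device, see \cite{BC,BGT}. Spherically
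averaged estimates in much wider ranges, which we do not recover, are
proved with Bessel functions in \cite{GLNW,Guo,GHN}. From Guo, Lee,
Nakanishi and Wang \cite{GLNW} we take the use of a Sobolev algebra on
the sphere and of averages over $SO(3)$.

\subsection{Notations and definitions}
We write $A\les B$ for $A\le CB$, and set $\jb{D}=(1-\De)^{1/2}$ and
$\dot H^1=\{f\in L^6:\na f\in L^2\}$. Let
$\Om=(\Om_1,\Om_2,\Om_3)=x\times\na$ and
$D_\sigma=(-\sum\Om_j^2)^{1/2}$. These operators commute with radial
Fourier multipliers, and $\norm{D_\sigma f}^2=\sum\norm{\Om_jf}^2$ in
$H^s$ and in $\dot H^s$.

For a function space $X$, let $X_\Om$ have the norm
\[
\norm{f}_{X_\Om}=\norm{f}_X+\e\sum_j\norm{\Om_jf}_X .
\]
Here $\e\in(0,1]$ is a parameter, on which \emph{no implicit constant
depends}. As sets, $H^1_\Om=H^{1,1}$. Let $L^a_rL^b_\sigma$ denote
$L^a(r^2dr;L^b(\mathbb S^2))$ in polar coordinates, and fix
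\[
p=\frac{100}{49},\qquad \mu=\e^{-2/p},\qquad Y^a=(L^a_rL^p_\sigma)_\Om .
\]
The inequalities of Sobolev and H\"older give
\begin{equation}\label{emb}
\begin{gathered}
\norm{f}_{L^6_\Om}\les\norm{f}_{\dot H^1_\Om}\sim\norm{\na f}_{L^2_\Om},
\qquad L^a_\Om\subset H^{-1}_\Om\quad(6/5\le a\le2),\\
L^a_\Om\subset Y^a\quad(a\ge p),\qquad Y^a\subset L^a_\Om\quad(a\le p).
\end{gathered}
\end{equation}
By the Leibniz rule, H\"older's inequality holds in the spaces $L^a_\Om$.
Since $p>2$, the Gagliardo-Nirenberg inequality on $\mathbb S^2$ gives
\[
\norm{f}_{L^\infty_\sigma}\les\norm{f}_{L^p_\sigma}^{1-2/p}
\norm{f}_{W^{1,p}_\sigma}^{2/p}
\les\mu(\norm{f}_{L^p_\sigma}+\e\norm{\Om f}_{L^p_\sigma}).
\]
Hence
\begin{equation}\label{alg}
\norm{fg}_{Y^c}\les\mu\norm{f}_{Y^a}\norm{g}_{Y^b},\qquad 1/c=1/a+1/b .
\end{equation}

Let $\cM$ be the class of Fourier multipliers whose symbols are finite
sums of terms $b(|\xi|)P(\xi/|\xi|)$, with $b$ bounded and $P$ a
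polynomial. If $B\in\cM$ then $[\Om_j,B]\in\cM$, so $B$ is bounded on
$H^s_\Om$. Repeated indices are summed.

\section{Normal-form type transform}\label{sec:nf}

In this section $u_0\in\E\cap\dot H^1_\Om$. We put
\[
q=q(u),\qquad w=(w_1,w_2,w_3)=\na u,\qquad J=\im(\bar\psi w),\qquad
y=\psi^2\bar w .
\]
The gradient of \eqref{GP} reads
\begin{equation}\label{eqw}
iw_t=(1-\De)w+y+2qw .
\end{equation}
We first record the regularity that justifies the computations.

\begin{lem}\label{lem:reg}
We have $u\in C(\R;\dot H^1_\Om)$ and $w\in L^3_{\rm loc}(\R;L^3_\Om)$.
\end{lem}

\begin{proof}
Up to conjugations, $\na(q\psi)$ is a linear combination of $w$, $uw$ and
$u^2w$. As functions of $u\in\dot H^1_\Om$, these are bounded multilinear
maps into $L^2_\Om$, $L^{3/2}_\Om$ and $L^{6/5}_\Om$ respectively. We use
the classical Strichartz estimate \cite{KT}
\[
\norm{w}_{L^\infty_tL^2\cap L^4_tL^3}\les\norm{w(0)}_2+
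\norm{iw_t+\De w}_{L^1_tL^2+L^{4/3}_tL^{3/2}+L^2_tL^{6/5}} .
\]
On an interval $I$ of length at most $1$, H\"older's inequality in time
gains $|I|^{1/2}$. Picard iteration thus gives a solution in
$C(I;\dot H^1_\Om)$ with $w\in L^4(I;L^3_\Om)$. The length of $I$ depends
only on a bound for $\norm{u_0}_{\dot H^1_\Om}$ and hence, taking $\e$
small, only on $E(u_0)$. The same estimates without $\Om$ give uniqueness
in $C(I;\dot H^1)$, so this solution is $u$. Conservation of energy lets
us repeat the argument with steps of equal length.
\end{proof}

Since $(1-\De)^2-H^2=1$, the operator $\Ga$ in \eqref{vz} equals
$(1-\De+H)^{-1}$. Thus $0\le\Ga\le1$ and $\jb{D}^2\Ga\in\cM$, that is,
$\Ga$ gains two derivatives. From $UH=-\De$ and $U(2-\De)=H$ we also get
$1-\Ga=U(1+\Ga)$.

\begin{lem}\label{lem:sys}
We have $q_t=-2\dv J$, and the functions \eqref{vz} satisfy
\begin{equation}\label{sys}
\begin{aligned}
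iv_t-Hv&=-H^{-1}\p_j\p_kQ_{jk},\\
iz_t-Hz&=2qw+\Ga G,
\end{aligned}
\end{equation}
where
\begin{align*}
Q_{jk}&=q^2\delta_{jk}+4\re(\bar w_jw_k),\\
G&=-4\p_k(\psi w_k\bar w)+2w_kw_k\bar w-(2q+q^2)w .
\end{align*}
\end{lem}

\begin{proof}
If $\psi$ is smooth in $x$ and $i\psi_t+\De\psi=f$, the product rule
gives
\begin{align*}
\p_t|\psi|^2+2\dv J&=2\im(\bar\psi f),\\
\p_tJ_j+2\p_k\re(\bar w_jw_k)-\tfrac12\p_j\De|\psi|^2
&=\re(\bar fw_j-\bar\psi\p_jf),\\
(i\p_t-\De)y+4\p_k(\psi w_k\bar w)-2w_kw_k\bar w
&=2\psi f\bar w-\psi^2\na\bar f .
\end{align*}
For our solution $f=q\psi$. By Lemma \ref{lem:reg}, the functions
$\psi,w,f,\na f$ lie locally in $L^6,L^3,L^2,L^{3/2}$ of space-time.
Hence the identities extend to it by mollification in $x$. Their right
sides become $0$, $-\p_j(q+q^2/2)$ and $-y-(1+q)^2w$. Therefore
\begin{gather}
q_t=-2\dv J,\qquad 2\p_tJ_j=-(2-\De)\p_jq-\p_kQ_{jk},\label{cons}\\
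iy_t=-(1-\De)y-w+G.\label{eqy}
\end{gather}
Now $v=q-2iH^{-1}\dv J$, and its equation follows from \eqref{cons}. For
$z=w+\Ga y$, equations \eqref{eqw} and \eqref{eqy} give
\[
iz_t=(1-\De-\Ga)w+(1-\Ga(1-\De))y+2qw+\Ga G .
\]
The first two terms on the right equal $Hw+H\Ga y=Hz$.
\end{proof}

By \eqref{emb}, both $J$ and $\na q=2\re(\bar\psi w)$ belong to
$C(\R;H^{-1}_\Om)$. So $q-q(u_0)$ is continuous in $H^{-2}_\Om$ by
\eqref{cons}, and its gradient is continuous in $H^{-1}_\Om$. It follows
that
\begin{equation}\label{qreg}
q-q(u_0)\in C(\R;L^2_\Om).
\end{equation}

Next we invert the transform. Set $Z=(v,z)$ and
\[
\alpha=\im(\bar uw),\qquad \beta=(2u+u^2)\bar w,\qquad
\rho=(-2iH^{-1}\dv\alpha,\ \Ga\beta).
\]
Since $J=\na u_2+\alpha$ and $y=\bar w+\beta$, we have
\begin{equation}\label{Zrho}
Z-\rho=\big(q+2iUu_2,\ (1+\Ga)\na u_1+i(1-\Ga)\na u_2\big).
\end{equation}
The second component equals $(1+\Ga)\na(u_1+iUu_2)$. Define
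\begin{align*}
\cL(v,z)&=(1+\Ga)^{-1}\re z+i\im z+\tfrac i2\Ga U^{-1}\na\im v,\\
\cP(v,z)&=(2-\De)^{-1}\big(v-(1+\Ga)^{-1}\dv z\big).
\end{align*}
The multipliers in $\cL$ belong to $\cM$ and commute with $\re$ and
$\im$. The operator $\cP$ maps $L^2_\Om$ to $H^1_\Om$ and commutes with
$e^{-itH}$. Substituting \eqref{Zrho}, we obtain
\begin{equation}\label{inv}
q=\re v,\qquad w=\cL(Z-\rho),\qquad T(u)=\cP(Z-\rho)-(2-\De)^{-1}u_1^2 .
\end{equation}
We note that $\cP(Z-\rho)=u_1+iUu_2+(2-\De)^{-1}|u|^2$ is the normal form
of \cite{GNT2,GNT3}.

\section{Generalized Strichartz estimates}

The only global space-time estimate we need is the following.

\begin{lem}\label{lem:str}
For all $\phi\in L^2(\R^3)$,
\[
\norm{e^{-itH}\phi}_{L^3_tL^3_rL^p_\sigma}\les\norm{\phi}_2 .
\]
\end{lem}

\begin{proof}
{\bf Step 1:} reduction to unit frequency.

For $0<\ka<1$ and a smooth $\chi$ supported in $\{1/2\le|\xi|\le2\}$, let
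$S(t)$ be the multiplier with symbol $e^{-it\omega(|\xi|)}\chi(\xi)$,
where $\omega(s)=s(1-\ka+\ka s^2)^{1/2}$. We shall prove
\begin{equation}\label{unit}
\norm{S(t)f}_{L^3_tL^3_rL^p_\sigma}\les\ka^{-1/24}\norm{f}_2 ,
\end{equation}
with a constant depending only on $\chi$. This suffices. Indeed, the
symbol of $H$ at $N\xi$ is $H_N\omega(|\xi|)$, with $H_N=N(2+N^2)^{1/2}$
and $\ka=N^2/(2+N^2)$. By scaling, the Littlewood-Paley piece of $\phi$
at frequency $N\in2^\Z$ then contributes at most a constant times
\[
N^{1/2}H_N^{-1/3}\ka^{-1/24}\norm{\phi}_2
\sim\min(N^{1/12},N^{-1/6})\norm{\phi}_2,
\]
which is summable in $N$.

On $[1/2,2]$ each derivative of $\omega$ is bounded uniformly in $\ka$,
and
\[
\omega'(s)=\frac{1-\ka+2\ka s^2}{(1-\ka+\ka s^2)^{1/2}}\sim1,\qquad
\omega''(s)=\frac{\ka s(3-3\ka+2\ka s^2)}{(1-\ka+\ka s^2)^{3/2}}\sim\ka .
\]
Write $S(t)S(t')^*f=k_{t-t'}*f$. Integration by parts gives a constant
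$C_0\ge1$ such that
\begin{equation}\label{nonstat}
|k_t(x)|\les(|t|+|x|)^{-4}\quad\text{if }|x|\ge C_0|t|
\text{ or }|t|\ge C_0|x| .
\end{equation}
The Hessian of $\omega(|\xi|)$ has the eigenvalues $\omega''$ and
$\omega'/|\xi|$, so $\p_e^2\omega(|\xi|)\gtrsim\ka$ for every unit vector
$e$. By van der Corput's lemma \cite[Chapter VIII]{St}, the partial
Fourier transform of $k_t$ in the directions orthogonal to $e$ is
$O((\ka|t|)^{-1/2})$. We use Plancherel's theorem in those directions and
the Cauchy-Schwarz inequality along $e$. This gives
\begin{equation}\label{slab}
|\jb{k_t*f,g}|\les(\ka|t|)^{-1/2}\norm{f}_2\norm{g}_2
\end{equation}
whenever $f$ and $g$ are supported in two parallel slabs of thickness
$O(1)$.

{\bf Step 2:} from slabs to shells.

Let $\Sigma_n=\{n-1\le|x|<n\}$. Fix $R\in\{1,2,4,\dots\}$ and put
$\tau=R^{1/2}$. We claim that \eqref{slab} also holds if $|t|\le\tau$ and
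$f,g$ are supported in $\Sigma_n,\Sigma_{n'}$ with $R\le n,n'<2R$.

For $R=1$ this follows from $L^2$ boundedness. For $R\ge2$, tile $\R^3$
by cubes of side $\tau$, and split $\jb{k_t*f,g}$ into the terms
$\jb{k_t*(1_Qf),1_{Q'}g}$. By \eqref{nonstat}, the pairs of cubes at
distance more than $C_0\tau$ contribute in total at most
\[
\norm{k_t}_{L^1(|x|\ge C_0\tau)}\norm{f}_2\norm{g}_2
\les\tau^{-1}\norm{f}_2\norm{g}_2,
\]
and $\tau^{-1}\le(\ka|t|)^{-1/2}$. For any other pair giving a nonzero
term, pick $x_0\in Q\cap\Sigma_n$ and let $e=x_0/|x_0|$. We have
\[
|x-x_0|^2=(|x|-|x_0|)^2+2|x_0|(|x|-x\cdot e),
\]
so $0\le|x|-x\cdot e\les\tau^2/R=1$ on $Q\cup Q'$. Hence $Q\cap\Sigma_n$
and $Q'\cap\Sigma_{n'}$ lie in parallel slabs of thickness $O(1)$, and
\eqref{slab} applies to this pair. Each cube occurs in $O(1)$ such pairs,
so the Cauchy-Schwarz inequality proves the claim.

{\bf Step 3:} summation in time.

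Let $\ell^aL^2$ denote the $\ell^a$ norm of the sequence
$(\norm{f}_{L^2(\Sigma_n)})_{R\le n<2R}$. Let $|t|\le\tau$. By Step 2 and
$L^2$ boundedness, convolution with $k_t$ maps $\ell^1L^2$ to
$\ell^\infty L^2$ with norm
\[
\les\min(1,(\ka|t|)^{-1/2})\le(\ka|t|)^{-1/4}.
\]
It is bounded on $\ell^2L^2$, so by interpolation it maps $\ell^{3/2}L^2$
to $\ell^3L^2$ with norm $O((\ka|t|)^{-1/12})$. The norm of
$(\ka|t|)^{-1/12}$ in $L^{3/2}(-\tau,\tau)$ is
$C\tau^{2/3}(\ka\tau)^{-1/12}$. Young's inequality in time and the $TT^*$
argument now give
\[
\norm{S(t)f}_{L^3(I;\ell^3L^2)}\les\tau^{1/3}(\ka\tau)^{-1/24}\norm{f}_2
\qquad\text{if }|I|\le\tau .
\]
Adding the third powers over $O(R/\tau)$ intervals, we get, for
$|I|=4C_0R$,
\begin{equation}\label{shell}
\norm{S(t)f}_{L^3(I;\ell^3L^2)}\les M\norm{f}_2,\qquad
M=\ka^{-1/24}R^{1/3-1/48}\ge1 .
\end{equation}

The same bound holds for $I=\R$. To see this, split $\R$ into consecutive
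intervals $I_j$ of length $4C_0R$. For $F$ supported in the shells
$\Sigma_n$, $R\le n<2R$, put
\[
g_j=\int_{I_j}S(t)^*F(t)\,dt,\qquad
c_j=\norm{F}_{L^{3/2}(I_j;\ell^{3/2}L^2)} .
\]
By duality $\norm{g_j}_2\les Mc_j$, and by H\"older's inequality
$\norm{F}_{L^1(I_j\times\R^3)}\les R^2c_j$. For $|j-l|\ge2$,
\eqref{nonstat} gives
$|\jb{g_j,g_l}|\les(R|j-l|)^{-4}R^4c_jc_l$. Hence
\[
\Big\|\sum_jg_j\Big\|_2^2\les M^2\sum_jc_j^2
\le M^2\norm{F}_{L^{3/2}(\R;\ell^{3/2}L^2)}^2 ,
\]
which is the dual of \eqref{shell} on $\R$.

{\bf Step 4:} summation in $R$.

For $n-1<r<n$ and $2\le b\le\infty$ we have
\[
\norm{g(r\,\cdot)}_{L^b_\sigma}\les n^{-2/b}\norm{g}_{H^2(\Sigma_n)} .
\]
For $b=\infty$, and hence for $n=1$, this is Sobolev's inequality on
balls of diameter $1$ inside $\Sigma_n$. For $b=2$ and $n\ge2$ it is
Sobolev's inequality in the variable $r$. H\"older's inequality gives the
remaining cases. Each $\p^\gamma S(t)$ has the same form as $S(t)$, with
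another $\chi$. Taking $b=p$ and using Step 3, we find
\begin{align*}
\norm{S(t)f}_{L^3_tL^3_rL^p_\sigma}
&\les\sum_RR^{2/3-2/p}\sum_{|\gamma|\le2}
\norm{\p^\gamma S(t)f}_{L^3_t\ell^3L^2}\\
&\les\ka^{-1/24}\sum_RR^{1-2/p-1/48}\norm{f}_2 .
\end{align*}
The dyadic sum converges because $1-2/p=1/50$. This proves \eqref{unit}.
\end{proof}

\section{Proof of the main theorem}

On a time interval $I$ containing $0$ we use the spaces
\[
X=L^\infty_tL^2_\Om\cap L^3_tY^3,\qquad
\cN=L^1_tL^2_\Om+L^{3/2}_tY^{3/2}.
\]

\begin{lem}[Linear estimates]\label{lem:lin}
For each $B\in\cM$, uniformly in $I$,
\[
\norm{e^{-itH}B\phi}_X\les\norm{\phi}_{L^2_\Om},\qquad
\Big\|\int_0^te^{-i(t-s)H}BF(s)\,ds\Big\|_X\les\norm{F}_{\cN} .
\]
If $I=\R$ and $F\in\cN$, then $\int_0^te^{isH}BF(s)\,ds$ converges in
$L^2_\Om$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
Since $[\Om_j,H]=0$ and $[\Om_j,B]\in\cM$, it suffices to treat the norms
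without $\Om$. The first estimate is then Lemma \ref{lem:str}, and
forcing terms in $L^1_tL^2$ are handled by Minkowski's inequality. As
$L^p_\sigma\subset L^{p'}_\sigma$, the dual of Lemma \ref{lem:str} gives
\[
\Big\|\int e^{isH}BF(s)\,ds\Big\|_2
\les\norm{F}_{L^{3/2}_tL^{3/2}_rL^p_\sigma}.
\]
This yields the $L^\infty_tL^2$ bound and the convergence. Together with
Lemma \ref{lem:str}, it also bounds $\int e^{-i(t-s)H}BF(s)\,ds$ in
$L^3_tL^3_rL^p_\sigma$. By the Christ-Kiselev lemma \cite{CK}, an integral
operator bounded from $L^a_t$ to $L^b_t$ with $a<b$, on functions with
values in Banach spaces, remains bounded when restricted to $s<t$. We
apply this with $a=3/2$ and $b=3$.
\end{proof}

\subsection{Nonlinear estimates}
We keep the notation of Section \ref{sec:nf} and put
\[
A=A(I)=\norm{(q,w)}_X .
\]
By \eqref{emb}, $\norm{u}_{L^\infty_tY^6}\les\norm{u}_{L^\infty_tL^6_\Om}\les A$.

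\begin{lem}[Source terms]\label{lem:source}
The right sides of \eqref{sys} are finite sums of terms $BF$, with fixed
$B\in\cM$ and $\norm{F}_{\cN}\les\mu A^2+\mu^2A^3$.
\end{lem}

\begin{proof}
Up to conjugations and multipliers in $\cM$, there are three kinds of
terms.

First, there are products of two components of $(q,w)$. By \eqref{alg},
their norms in $L^{3/2}_tY^{3/2}$ are $O(\mu A^2)$.

Second, there is $\Ga(2w_kw_k\bar w-q^2w)$. The expression in parentheses
is $O(\mu^2A^3)$ in $L^1_tY^1\subset L^1_tL^1_\Om$. The operator $\Ga$
maps $L^1_\Om$ to $L^2_\Om$, since its symbol is radial and square
integrable.

Third, $\Ga\p_k(uw_k\bar w)$ gives $\jb{D}^{-1}(uw_k\bar w)$. By
\eqref{alg}, $uw_k\bar w$ is $O(\mu^2A^3)$ in $L^{3/2}_tY^{6/5}$. It
remains to see that $\jb{D}^{-1}$ maps $Y^{6/5}$ to $Y^{3/2}$. Its kernel
$\mathcal G$ is radial and belongs to $L^{6/5}$. Let $f^\sharp(x)$ be the
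norm of $O\mapsto f(Ox)$ in $L^p(SO(3))$, which is a constant multiple of
$\norm{f(|x|\,\cdot)}_{L^p_\sigma}$. Minkowski's inequality gives
$(\mathcal G*f)^\sharp\le|\mathcal G|*f^\sharp$, and Young's inequality
finishes the proof.
\end{proof}

\begin{lem}[Estimate for $\rho$]\label{lem:rho}
At each time,
\begin{equation}\label{rho}
\norm{\rho}_{L^2_\Om}+\norm{\cL\rho}_{L^2_\Om}\les
\big(\norm{u}_{L^6_\Om}+\norm{u}_{L^6_\Om}^2\big)\norm{w}_{L^2_\Om}.
\end{equation}
Moreover, $\norm{\cL\rho}_X\les\mu A^2+\mu^2A^3$.
\end{lem}

\begin{proof}
We have
\[
\cL\rho=\Ga\big[(1+\Ga)^{-1}\re\beta+i\im\beta+i\De^{-1}\na\dv\alpha\big].
\]
Since $\jb{D}^2\Ga$ and $\jb{D}H^{-1}\p_j$ belong to $\cM$, it follows
that
\[
\norm{\rho}_{L^2_\Om}+\norm{\cL\rho}_{H^1_\Om}
\les\norm{(\alpha,\beta)}_{H^{-1}_\Om}.
\]
Now $\alpha$ and $\beta$ consist of terms of the forms $uw$ and $u^2w$.
Placing these in $L^{3/2}_\Om$ and $L^{6/5}_\Om$ gives \eqref{rho}.
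Placing them in $Y^2$ and $Y^{3/2}$ instead, and using
$H^1_\Om\subset L^3_\Om\subset Y^3$, we get
\[
\norm{\cL\rho}_{Y^3}\les(\mu A+\mu^2A^2)\norm{w}_{Y^3}.
\]
These two bounds imply the estimate in $X$.
\end{proof}

\subsection{Proof of the theorem}
We take $\delta=\e^2$, with $\e$ small depending on $K$.

{\bf Step 1:} the global bound.

By \eqref{hyp}, \eqref{Zrho} and \eqref{rho}, the initial values of
$(q,w)$ and $Z$ are $O((1+K)\e)$ in $L^2_\Om$. By \eqref{qreg}, $q$ is
continuous in $L^2_\Om$. The formula $q=2u_1+|u|^2$ shows that it is also
continuous in $L^6_\Om+L^3_\Om$, hence in $L^3_\Om$. Together with Lemma
\ref{lem:reg}, this shows that $A([-t,t])$ is finite and continuous in
$t$.

We insert Duhamel's formula for \eqref{sys} into $q=\re v$ and
$w=\cL Z-\cL\rho$. Lemmas \ref{lem:lin}--\ref{lem:rho} give
$A\les(1+K)\e+\mu A^2+\mu^2A^3$, that is,
\[
\mu A\les(1+K)\e^{1/50}+(\mu A)^2+(\mu A)^3 .
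\]
For small $\e$, a continuity argument yields $A(\R)\les(1+K)\e$. By
Lemmas \ref{lem:lin} and \ref{lem:source}, there are $Z_\pm\in L^2_\Om$
such that
\begin{equation}\label{Zscat}
\norm{Z(t)-e^{-itH}Z_\pm}_{L^2_\Om}\to0\qquad(t\to\pm\infty).
\end{equation}

{\bf Step 2:} scattering for $T(u)$.

For $f\in\dot H^1$ we have $\norm{e^{-itH}f}_6\to0$ as $|t|\to\infty$.
Indeed, by density we may assume $\hat f\in C_c^\infty(\R^3\setminus\{0\})$.
Then the $L^2$ norm is constant, and the $L^\infty$ norm is
$O(|t|^{-1/2})$ by van der Corput's lemma.

By \eqref{inv}, $u=\De^{-1}\dv\cL Z-\De^{-1}\dv\cL\rho$. By
\eqref{Zscat}, the first term is asymptotic in $\dot H^1_\Om$ to a linear
combination of real and imaginary parts of waves $e^{-itH}f$ with
$f\in\dot H^1_\Om$. So it tends to $0$ in $L^6_\Om$. Applying \eqref{rho}
to the second term, we get
\[
\norm{u(t)}_{L^6_\Om}\le o(1)+C(1+K)\e\norm{u(t)}_{L^6_\Om}.
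\]
Hence $u(t)\to0$ in $L^6_\Om$. Then $\rho\to0$ in $L^2_\Om$ by
\eqref{rho}, and
\[
2u_1^2=u_1q-u_1|u|^2\to0\quad\text{in }
L^{3/2}_\Om+L^2_\Om\subset H^{-1}_\Om .
\]
The last identity in \eqref{inv} now gives \eqref{scat}, with
$\phi_\pm=\cP Z_\pm$.

{\bf Step 3:} continuity in $\E^1$.

Let $u_0\in\E^1$ be arbitrary. Put $g=D_\sigma u_0$ and
$h=D_\sigma(u-u_0)$, so that $h\in C(\R;\dot H^1)$ by Lemma
\ref{lem:reg}. A product of two functions in $\dot H^1$ lies in $L^3$ and
has its gradient in $L^{3/2}$, so it belongs to $\dot H^{1/2}$. Thus
\[
D_\sigma q(u_0)=q(g)-|g|^2+D_\sigma|u_0|^2\in L^2+\dot H^{1/2}.
\]
As $\Om_jD_\sigma^{-1}$ is bounded on both spaces,
$\Om q(u_0)\in L^2+\dot H^{1/2}\subset L^2+L^3$. With \eqref{qreg}, this
gives $qu\in C(\R;H^{-1}_\Om)$. Integrating $iu_t=-\De u+q+qu$, we obtain
\[
h+itD_\sigma q(u_0)\in C(\R;H^{-1}).
\]
Since $D_\sigma q(u_0)$ is real and $h\in C(\R;\dot H^1)$, it follows that
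$\re h$ is continuous in $L^2$, and that $h$ is continuous in
$\dot H^{1/2}\cap\dot H^1\subset L^3\cap L^6$. Therefore
\[
q(D_\sigma u)=q(g)+2\re h+2\re(\bar gh)+|h|^2\in C(\R;L^2).
\]
So $D_\sigma u\in C(\R;\E)$, and Theorem \ref{thm:main} is proved. \qed

\subsection{Proof of Proposition \ref{prop:hyp}}
At a fixed time, with $E=E(u)$ and $j=1,2$, H\"older's inequality gives
\begin{gather*}
\norm{\na\Om(u_j^2)}_{H^{-1}}\les E^{1/2}\norm{\Om u}_{\dot H^1},\\
\norm{\Om(u_1^2)}_{H^{-1}}=\norm{(q-|u|^2)\Om u_1}_{H^{-1}}
\les(E^{1/2}+E)\norm{\Om u}_{\dot H^1}.
\end{gather*}
With $T=T(u)$ and $m=m(u)$, we have the identities
\[
q-2\re T=U^2|u|^2+2(2-\De)^{-1}u_1^2,\qquad
u=\re T+iU^{-1}\im T-(2-\De)^{-1}u_2^2 .
\]
Consequently
\begin{gather}
\norm{\Om(q-2\re T)}_2+\norm{\Om(m-T)}_{H^1}
\les(E^{1/2}+E)\norm{\Om u}_{\dot H^1},\label{cmp}\\
\norm{\Om u}_{\dot H^1}\les\norm{\Om T}_{H^1}
+E^{1/2}\norm{\Om u}_{\dot H^1}.\notag
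\end{gather}
For small $E$ these imply
$\norm{\Om u}_{\dot H^1}+\norm{\Om q}_2\les\norm{\Om m}_{H^1}$, which
proves (1).

If \eqref{scat} holds, then $\Om T(u(t))\in H^1$ for large $t$. By Lemma
\ref{lem:reg} and \eqref{cmp}, $\Om q(t)\in L^2$ for such $t$. Then
$\Om q(u_0)\in L^2$ by \eqref{qreg}, which proves (2).

For (3), fix a real nonzero $\zeta\in C_c^\infty(1,2)$. Let $\Phi$ be a
real spherical harmonic with $\norm{\Phi}_{L^2_\sigma}=1$ and
$D_\sigma\Phi=\lambda\Phi$. For $0<a<1$ and large $R$, put
\[
f=e^{i\theta}-1+ig,\qquad \theta=aR^{-1/2}\zeta(|x|/R),\qquad
g=aR^{-1}\zeta(|x|/R)\Phi(x/|x|).
\]
Then
\[
q(f)=2g\sin\theta+g^2,\qquad D_\sigma f=i\lambda g,\qquad
q(D_\sigma f)=\lambda^2g^2 .
\]
Let $R\to\infty$ with $a$ and $\Phi$ fixed. The functions $\na g$, $g^2$
and $D_\sigma(g^2)$ are $O(R^{-1/2})$ in $L^2$. Also
$\norm{\na\theta}_2=c_1a$ and $\norm{2g\sin\theta}_2\to c_2a^2$, where
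$c_1,c_2>0$ depend only on $\zeta$. Since $\theta$ is radial, we get
\[
E(f)\to c_1^2a^2+\tfrac12c_2^2a^4,\qquad E(D_\sigma f)\to0,\qquad
\norm{D_\sigma q(f)}_2\to c_2\lambda a^2 .
\]
We choose first $a$ small, then $\lambda$ large, and then $R$ large. In
this way we find $f_1,f_2,\dots$, supported in disjoint annuli, with
\[
E(f_k)+E(D_\sigma f_k)\le2^{-k}\delta,\qquad
\norm{D_\sigma q(f_k)}_2\ge1 .
\]
Then $u_0=\sum_kf_k$ belongs to $\E^1$ and satisfies \eqref{printed},
while $D_\sigma q(u_0)=\sum_kD_\sigma q(f_k)$ is not in $L^2$. \qed

\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations d'ondes
quasilin\'eaires et estimations de Strichartz, Amer. J. Math. 121 (1999),
1337--1377.

\bibitem{Bo} N. N. Bogoliubov, On the theory of superfluidity, J. Phys.
(USSR) 11 (1947), 23--32.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, Strichartz
inequalities and the nonlinear Schr\"odinger equation on compact
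manifolds, Amer. J. Math. 126 (2004), 569--605.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to
filtrations, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{Ge} P. G\'erard, The Cauchy problem for the Gross-Pitaevskii
equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006),
765--779.

\bibitem{Gr} P. Gravejat, Decay for travelling waves in the
Gross-Pitaevskii equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
21 (2004), 591--637.

\bibitem{Guo} Z. Guo, Sharp spherically averaged Strichartz estimates for
the Schr\"odinger equation, Nonlinearity 29 (2016), 1668--1686.

\bibitem{GHN} Z. Guo, Z. Hani and K. Nakanishi, Scattering for the 3D
Gross-Pitaevskii equation, Comm. Math. Phys. 359 (2018), 265--295.
Statements are quoted from arXiv:1611.08320.

\bibitem{GLNW} Z. Guo, S. Lee, K. Nakanishi and C. Wang, Generalized
Strichartz estimates and scattering for 3D Zakharov system, Comm. Math.
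Phys. 331 (2014), 239--259.

\bibitem{GNT1} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering for
the Gross-Pitaevskii equation, Math. Res. Lett. 13 (2006), 273--285.

\bibitem{GNT2} S. Gustafson, K. Nakanishi and T.-P. Tsai, Global
dispersive solutions for the Gross-Pitaevskii equation in two and three
dimensions, Ann. Henri Poincar\'e 8 (2007), 1303--1331.

\bibitem{GNT3} S. Gustafson, K. Nakanishi and T.-P. Tsai, Scattering
theory for the Gross-Pitaevskii equation in three dimensions, Commun.
Contemp. Math. 11 (2009), 657--707.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J.
Math. 120 (1998), 955--980.

\bibitem{St} E. M. Stein, Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals, Princeton University Press,
1993.

\end{thebibliography}
\end{document}
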